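\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Problem}
\theoremstyle{remark}
\newtheorem{zb}[thm]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\word}[1]{\textbf{#1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\codim}{codim}

\title[Strata of Schubert varieties of subspace arrangements]{Strata and Chow classes of Schubert varieties of subspace arrangements: a short proof}
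\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Crowley, Simpson, and Wang proved that the Schubert variety of a polymatroid general subspace is paved by affine spaces indexed by combinatorial flats, and they found the support of the Chow class of each cell closure.

We give a short, self-contained proof of their theorem. It consists of two dimension counts, and uses no induction, degeneration, or matroid lift. The same method computes the Chow classes exactly: their coefficients are products of binomial coefficients, as Crowley, Simpson, and Wang conjectured.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\K$ be an algebraically closed field of characteristic $0$, and let $V \subset \K^N$ be a linear subspace with matroid $M$. The closure $Y_V$ of $V$ in $(\P^1)^N$ carries an action of the additive group $V$, from which one can read off $M$ \cite{AB16,HW17}:
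\begin{itemize}
\item the orbits are affine spaces, one for each flat of $M$,
\item orbit closures are nested as the flats are, and
\item the Chow class of an orbit closure lists the bases of its flat.
\end{itemize}
Crowley, Simpson, and Wang \cite{CSW25} extended this dictionary from matroids to polymatroids. Our purpose is to give a simpler proof of their extension. We begin with the definitions needed to state it.

\subsection{}\label{intro:flats}
Let $E = \{1,\ldots,N\}$. A \word{multiset} is a vector $\bs \in \Z_{\geq 0}^E$. Multisets are compared entrywise, and we put $\bs(A) := \sum_{i\in A}s_i$ and $|\bs| := \bs(E)$. Fix a multiset $\bn$ and a linear subspace $V \subset \K^{\bn} := \prod_i \K^{n_i}$. The \word{polymatroid} $P$ realized by $V$ is given by the submodular function
\[ \rk(A) := \dim \pi_A(V), \qquad A \subset E, \]
where $\pi_A$ is the projection onto the factors indexed by $A$.

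A multiset $\bb$ is \word{independent} if $\bb(A) \leq \rk(A)$ for every $A \subset E$. The maximal independent multisets below $\bs$ are the \word{bases} of $\bs$. They all have the same size $|\bb|$ (Lemma \ref{minmax}), called the \word{rank} $\rk(\bs)$. A multiset $\bs \leq \bn$ is a \word{combinatorial flat} if $\rk(\bs+\be_i) > \rk(\bs)$ whenever $s_i < n_i$. Here $\be_i$ is the $i$th unit vector.

\subsection{}\label{intro:variety}
Let $R_i := \K[x]/(x^{n_i+1})$. Identify $\P^{n_i}$ with the space of lines in $R_i$, and identify $\K^{n_i}$ with the ideal $xR_i$ by writing its elements as $a_i = a_{i1}x + \cdots + a_{in_i}x^{n_i}$. Following Hassett and Tschinkel \cite{HT99}, let $\K^{\bn}$ act on $\P^{\bn} := \prod_i \P^{n_i}$ by
\[ (a_i)_{i} \cdot ([f_i])_{i} := ([\exp(a_i) f_i])_{i}. \]
Written in the bases $1,x,\ldots,x^{n_i}$, this is the action of \cite[Section 4.1]{CSW25}. Its orbits are
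\[ O_{\bs} := \K^{\bn}\cdot p_{\bs}, \qquad \text{where } p_{\bs} := ([x^{n_i-s_i}])_i \text{ and } \bs \leq \bn, \]
and each point of $O_{\bs}$ has stabilizer $\St_{\bs} := \{a_{ij} = 0 \text{ for all } i \in E \text{ and } j \leq s_i\}$. The closure of $O_{\bs}$ is a product of linear subspaces $\P^{\bs} = \prod_i \P^{s_i}$.

The \word{Schubert variety} of $V$ is $Y_V := \overline{V\cdot p_{\bn}} \subset \P^{\bn}$. One calls $V$ \word{polymatroid general} if
\[ \codim_V (V\cap \St_{\bs}) = \rk(\bs) \qquad\text{for all } \bs\leq\bn. \]

\begin{thm}[{\cite[Theorem 1.3]{CSW25}}]\label{main}
Let $V \subset \K^{\bn}$ be polymatroid general. Then $Y_V$ meets $O_{\bs}$ exactly when $\bs$ is a combinatorial flat. For combinatorial flats $\bs$ and $\bs'$, the following hold.
\begin{enumerate}
\item The stratum $Y_V\cap O_{\bs}$ is one $V$-orbit, and is an affine space of dimension $\rk(\bs)$.
\item Its closure contains $Y_V \cap O_{\bs'}$ exactly when $\bs\geq\bs'$.
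\item There are positive integers $c_{\bb}$ such that, in the Chow ring of $\P^{\bn}$,
\[ [\overline{Y_V\cap O_{\bs}}] = \sum_{\bb \text{ a basis of } \bs} c_{\bb}\,[\P^{\bb}]. \]
\end{enumerate}
\end{thm}

Our proof exhibits $c_{\bb}$ as the number of solutions of an explicit polynomial system. Counting them gives a sharper result.

\begin{thm}\label{binomial}
The coefficients in Theorem \ref{main}(iii) are $c_{\bb} = \binom{s_1}{b_1}\cdots\binom{s_N}{b_N}$.
\end{thm}

The case $\bs=\bn$ proves \cite[Conjecture 5.3]{CSW25} for polymatroid general $V$. That hypothesis cannot be dropped (Example \ref{zb:special}). Theorem \ref{binomial} also determines the structure constants of the cohomology ring of $Y_V$ (Corollary \ref{cohomology}).

\subsection{}
For matroids, every stratum contains the limit of a line through the origin of $V$. This fails already for $V = \K^2$ and $\bn=(2)$, as noted in \cite{C22}. The main difficulty in Theorem \ref{main} is therefore to show that the expected strata are nonempty.

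The only earlier proof we know is that of \cite{CSW25}. It lifts $P$ to a multisymmetric matroid, and follows combinatorial flats and polymatroid generality through deletion and truncation. Two inductions on $N$ then restrict the possible strata. Positivity of the coefficients comes from a flat degeneration, or alternatively from a tangent space computation. Finally, nonemptiness is proved by an induction on $\dim V$ that ends by comparing two expansions of a Chow class.

We replace these steps by two dimension counts.
\begin{itemize}
\item Edmonds's formula for $\rk(\bs)$ \cite{E70} supplies an irreducible variety of dimension $\rk(\bs)$ containing $Y_V\cap\P^{\bs}$. Any $V$-orbit in $Y_V \cap O_{\bs}$ must be dense in it. This describes the nonempty strata and their closures (Lemma \ref{strata}).
\item A product of linear spaces of codimension $|\bb|$, placed opposite to $\P^{\bb}$, meets a lowest stratum above $\bb$ in a set that is both projective and affine, hence finite. This gives nonemptiness and positivity together (Lemma \ref{opposite}).
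\end{itemize}

Several ingredients are borrowed. The use of orbit dimensions, and the description of a stratum as a product, are from \cite[Lemmas 4.10 and 4.11]{CSW25}. The vanishing of Chow coefficients by projection appears in \cite[Lemma 4.5]{CSW25}, and is the easy half of the positivity criterion of \cite{CCLMZ20}. Intersecting with an opposite Schubert variety is a standard device of Schubert calculus. No result of \cite{CSW25} is assumed below. In particular, its purely combinatorial results on simplification and top-heaviness are neither needed nor reproved.

\subsection{Organization}
Section \ref{sec:flats} contains three short lemmas on rank. In Section \ref{sec:schubert}, we carry out the two dimension counts and prove Theorem \ref{main}. Readers who want only that theorem may stop there. Section \ref{sec:coefficients} proves Theorem \ref{binomial}, and Section \ref{sec:problems} raises a question left open.

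\subsection{Notation}
Except in Section \ref{sec:problems}, $V$ is polymatroid general. We abbreviate
\[ Y := Y_V, \qquad Y_{\bs} := Y\cap \P^{\bs}, \qquad V_{\bs} := V\cap\St_{\bs}, \]
and give $Y_{\bs}$ its reduced structure. The symbol $\pi_A$ is used for projections of both $\K^{\bn}$ and $\P^{\bn}$. The pullback to $\P^{\bn}$ of the hyperplane class of $\P^{n_i}$ is $h_i$, and $h^{\bb} := \prod_i h_i^{b_i}$. Numbered references to \cite{CSW25} follow the arXiv version.

\section{Combinatorial flats}\label{sec:flats}
We recall Edmonds's formula for the rank of a multiset, with its usual proof, then record two facts used to recognize and compare combinatorial flats.

\begin{lem}[\cite{E70}]\label{minmax}
If $\bb$ is a basis of $\bs$, then
\[ |\bb| = \min_{A\subset E}\ \big(\rk(A) + \bs(E\setminus A)\big). \]
\end{lem}
\begin{proof}
For every $A$, we have $|\bb| = \bb(A)+\bb(E\setminus A) \leq \rk(A)+\bs(E\setminus A)$. Call $A$ tight if $\bb(A)=\rk(A)$. If $A$ and $B$ are tight, then submodularity and independence give
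\[ \rk(A\cup B) \leq \rk(A)+\rk(B)-\rk(A\cap B) \leq \bb(A)+\bb(B)-\bb(A\cap B) = \bb(A\cup B). \]
Hence the union $T$ of all tight sets is tight. For $i\notin T$, the multiset $\bb+\be_i$ is independent, so $b_i=s_i$ by maximality of $\bb$. Thus $|\bb| = \rk(T)+\bs(E\setminus T)$.
\end{proof}

In particular, $\rk(\bs)$ is well defined and weakly increasing in $\bs$. A set $A$ attaining the minimum in Lemma \ref{minmax} is a \word{minimizer} for $\bs$.

\begin{lem}\label{flatcriterion}
If $\bs\leq\bn$ is not a combinatorial flat, then some minimizer for $\bs$ contains an element $i$ with $s_i<n_i$.
\end{lem}
\begin{proof}
Choose $i$ with $s_i<n_i$ and $\rk(\bs+\be_i)=\rk(\bs)$, and let $A$ be a minimizer for $\bs+\be_i$. Then
\[ \rk(\bs) \leq \rk(A)+\bs(E\setminus A) \leq \rk(A)+(\bs+\be_i)(E\setminus A) = \rk(\bs). \]
Equality in the first place says that $A$ is a minimizer for $\bs$. Equality in the second says that $i\in A$.
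\end{proof}

\begin{lem}\label{span}
If $\bb$ is a basis of $\bs\leq\bn$, then every combinatorial flat $\bt\geq\bb$ satisfies $\bt\geq\bs$.
\end{lem}
\begin{proof}
The subspaces $V_{\bs}\subset V_{\bb}$ both have codimension $|\bb|$ in $V$, so $V_{\bt}\subset V_{\bb}=V_{\bs}$. If $t_i<s_i$, then the coordinate $a_{i,t_i+1}$ vanishes on $V_{\bs}$, hence on $V_{\bt}$. This gives $V_{\bt+\be_i}=V_{\bt}$, so $\rk(\bt+\be_i)=\rk(\bt)$, a contradiction.
\end{proof}

\section{Schubert varieties of subspace arrangements}\label{sec:schubert}
We put coordinates on $O_{\bs}$ in Section \ref{sec:coords}, describe the nonempty strata in Section \ref{sec:strata}, and show that every combinatorial flat has a stratum in Section \ref{sec:opposite}. Theorem \ref{main} follows in Section \ref{sec:proof}.

\subsection{}\label{sec:coords}
A point $([f_i])_i$ lies in $O_{\bs}$ exactly when the lowest term of each $f_i$ has degree $n_i-s_i$. Hence $\P^{\bs}$ is the disjoint union of the $O_{\bt}$ with $\bt\leq\bs$. Each point of $O_{\bs}$ has a unique expression
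\begin{equation}\label{eq:g}
([x^{n_i-s_i}g_i])_i, \qquad g_i\in\K[x],\quad g_i(0)=1,\quad \deg g_i\leq s_i.
\end{equation}
The coefficients of $x,\ldots,x^{s_i}$ in the series $\log g_i$ identify $O_{\bs}$ with the affine space $\K^{\bs} = \K^{\bn}/\St_{\bs}$. In these \word{logarithmic coordinates}, $p_{\bs}$ is the origin and $\K^{\bn}$ acts by translation. Since $V$ is polymatroid general,
\begin{equation}\label{eq:orbit}
\text{every $V$-orbit in $O_{\bs}$ is an affine subspace of $O_{\bs}$ of dimension $\rk(\bs)$.}
\end{equation}

\subsection{}\label{sec:strata}
The first dimension count compares \eqref{eq:orbit} with Edmonds's formula. Note that $\pi_A(Y)$ is the closure of $\pi_A(V\cdot p_{\bn})\cong\pi_A(V)$, so it is irreducible of dimension $\rk(A)$.

\begin{lem}\label{strata}
If $Y$ meets $O_{\bs}$, then $\bs$ is a combinatorial flat, $Y\cap O_{\bs} = V\cdot p_{\bs}$, and $\overline{Y\cap O_{\bs}} = Y_{\bs}$.
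\end{lem}
\begin{proof}
Let $y\in Y\cap O_{\bs}$, and let $A$ be any minimizer for $\bs$. Since $Y_{\bs}$ is closed and $V$-stable,
\[ \overline{V\cdot y}\ \subset\ Y_{\bs}\ \subset\ Z := \pi_A(Y)\times\prod_{i\notin A}\P^{s_i}. \]
The variety $Z$ is irreducible of dimension $\rk(A)+\bs(E\setminus A)=\rk(\bs)$. By \eqref{eq:orbit}, the orbit $V\cdot y$ has the same dimension, so both inclusions are equalities. As $V\cdot y$ is closed in $O_{\bs}$, it follows that $Y\cap O_{\bs}=V\cdot y$, with closure $Y_{\bs}$.

Since $p_{\bn}\in Y$, the variety $Z = Y_{\bs}$ contains the point $q$ whose $i$th component is $[1]$ for $i\in A$ and $[x^{n_i-s_i}]$ for $i\notin A$. From $q\in\P^{\bs}$ we get $s_i=n_i$ for all $i\in A$. Thus $q=p_{\bs}$, and $Y\cap O_{\bs}=V\cdot p_{\bs}$. Because the minimizer $A$ was arbitrary, Lemma \ref{flatcriterion} shows that $\bs$ is a combinatorial flat.
\end{proof}

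\subsection{}\label{sec:opposite}
For $\bb\leq\bn$, define the \word{opposite subspace}
\[ L_{\bb} := \{([f_i])_i \in \P^{\bn} : \deg f_i\leq n_i-b_i \text{ for all } i\}. \]
It is cut out by $b_i$ coordinate hyperplanes in the $i$th factor, so $[L_{\bb}]=h^{\bb}$. Looking at lowest terms, we see that
\begin{equation}\label{eq:opposite}
p_{\bt}\in L_{\bb}\ \text{ if } \bt\geq\bb, \qquad\text{and}\qquad O_{\bt}\cap L_{\bb}=\emptyset\ \text{ otherwise.}
\end{equation}

\begin{lem}\label{opposite}
If $\bb$ is a basis of a combinatorial flat $\bs$, then $Y_{\bs}\cap L_{\bb}$ is a nonempty finite subset of $O_{\bs}$. In particular, $Y$ meets $O_{\bs}$.
\end{lem}
\begin{proof}
Choose $\bt$ minimal among the multisets with $\bb \leq \bt \leq \bn$ and $Y\cap O_{\bt}\neq\emptyset$. This is possible because $\bn$ is one of them. By Lemma \ref{strata} and \eqref{eq:opposite}, the projective set $X := Y_{\bt}\cap L_{\bb}$ contains $p_{\bt}$. By \eqref{eq:opposite} and minimality of $\bt$, it lies in the affine space $O_{\bt}$. Hence $X$ is nonempty and finite.

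By Lemma \ref{strata} and \eqref{eq:orbit}, $Y\cap O_{\bt}$ is an affine space of dimension $\rk(\bt)$. The set $X$ is cut out of it by $|\bb|$ equations, so Krull's height theorem gives
\[ \rk(\bt)\leq|\bb|=\rk(\bs). \]
On the other hand, $\bt$ is a combinatorial flat by Lemma \ref{strata}, so $\bt\geq\bs$ by Lemma \ref{span}. Since $\bs$ is a combinatorial flat, these two inequalities force $\bt=\bs$.
\end{proof}

\subsection{}\label{sec:proof}
We use two standard facts from intersection theory. First, the classes $[\P^{\bb}]$ with $\bb\leq\bn$ form a basis of the Chow group of $\P^{\bn}$. If $Z$ is a subvariety of dimension $|\bb|$, then the coefficient of $[\P^{\bb}]$ in $[Z]$ is $\deg(h^{\bb}\cdot[Z])$. Second, if $Z\cap L_{\bb}$ is finite, then this degree is a sum of positive multiplicities, one for each point of $Z\cap L_{\bb}$. At a smooth point of $Z$, the multiplicity is the local length of the scheme $Z\cap L_{\bb}$ \cite[Proposition 7.1]{F98}.

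\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{strata} and \ref{opposite} show that $Y$ meets $O_{\bs}$ exactly when $\bs$ is a combinatorial flat. Part (i) follows from Lemma \ref{strata} and \eqref{eq:orbit}. Part (ii) holds because $\overline{Y\cap O_{\bs}}=Y\cap\P^{\bs}$ and $Y\cap O_{\bs'}$ is nonempty.

For (iii), let $\bb\leq\bn$ have size $\rk(\bs)$, and put $c_{\bb} := \deg(h^{\bb}\cdot[Y_{\bs}])$. There are three cases.
\begin{itemize}
\item If $\bb\not\leq\bs$, then $L_{\bb}$ misses $\P^{\bs}$ by \eqref{eq:opposite}, so $c_{\bb}=0$.
\item If $\bb$ is dependent, then $\bb(A)>\rk(A)=\dim\pi_A(Y)$ for some $A$. Take $b_i$ general hyperplanes in $\P^{n_i}$ for each $i\in A$. Each one lowers the dimension of what remains of $\pi_A(Y)$, so their common intersection with $Y$ is empty. Again $c_{\bb}=0$.
\item Otherwise $\bb$ is a basis of $\bs$, and $c_{\bb}>0$ by Lemma \ref{opposite}. \qedhere
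\end{itemize}
\end{proof}

\begin{zb}
Take $\bn=(2,2)$ and $V=\{a_{11}+a_{12}=a_{21}+a_{22}\}$, as in \cite[Example 5.1]{CSW25}. Here $\rk(\bs)=\min(|\bs|,3)$, and $(1,1)$ is a combinatorial flat which is its own basis. The set $Y\cap L_{(1,1)}\cap O_{\bn}$ consists of the points $([1+ux],[1+vx])$ with
\[ u-\tfrac12u^2 = v-\tfrac12v^2. \]
The closure of this curve must leave $O_{\bn}$, and it does so at $([x],[x])=p_{(1,1)}$. For the basis $(1,2)$ of $\bn$, we also impose $v=0$. This leaves the two reduced points $u=0$ and $u=2$, so $c_{(1,2)}=2$.
\end{zb}

\section{Chow coefficients}\label{sec:coefficients}
We compute the length of the intersection in Lemma \ref{opposite} by B\'ezout's theorem, then apply the result to cohomology.

\subsection{}
The following lemma will rule out solutions at infinity. It restates the known fact that $m$ consecutive power sums in $m$ variables have no nontrivial common zero \cite[Section 2]{CKW09}.

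\begin{lem}\label{powersums}
Let $b, m\geq0$, and let $g\in\K[x]$ satisfy $g(0)=1$ and $\deg g\leq m$. If the coefficients of $x^{b+1},\ldots,x^{b+m}$ in $\log g$ vanish, then $g=1$.
\end{lem}
\begin{proof}
Write $g=\prod_{k=1}^r(1-\lambda_kx)^{\mu_k}$, with the $\lambda_k$ distinct and nonzero, $\mu_k\geq1$, and $r\leq m$. The coefficient of $x^j$ in $\log g$ is $-\frac1j\sum_k\mu_k\lambda_k^j$. By Vandermonde's determinant, the matrix $(\lambda_k^{b+j})_{1\leq j,k\leq r}$ is invertible, so every $\mu_k$ is zero in $\K$. In characteristic $0$, this means $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binomial}]
Let $\bb$ be a basis of the combinatorial flat $\bs$. In logarithmic coordinates, $Y\cap O_{\bs} = V \cdot p_{\bs}$ is the image $W$ of $V$ in $\K^{\bs}$. This is a smooth open subset of $Y_{\bs}$, and it contains the finite set $Y_{\bs}\cap L_{\bb}$ by Lemma \ref{opposite}. Hence $c_{\bb}$ is the length of the scheme $W\cap L_{\bb}$.

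We first write equations for this scheme. Put $m_i := s_i-b_i$ and $m := \sum_i m_i$. In the notation of \eqref{eq:g}, $L_{\bb}\cap O_{\bs}$ is the $m$-dimensional affine space of tuples
\[ g_i = 1+u_{i1}x+\cdots+u_{im_i}x^{m_i}, \qquad i \in E. \]
Write $\log g_i=\sum_{j\geq1}\ell_{ij}x^j$. If $u_{ik}$ is given weight $k$, then $\ell_{ij}$ is a weighted homogeneous polynomial of weight $j$ in $u_{i1},\ldots,u_{im_i}$. By polymatroid generality, both $W$ and its image in $\K^{\bb}$ have dimension $|\bb|$. Thus $W$ is the graph of a linear map on $\K^{\bb}$, and $W\cap L_{\bb}$ is defined by $m$ equations
\begin{equation}\label{eq:system}
\ell_{ij} = \big(\text{a linear combination of the $\ell_{i'j'}$ with $i' \in E$ and $j'\leq b_{i'}$}\big), \qquad i\in E,\ \ b_i<j\leq s_i.
\end{equation}

Next, we reweight so that the left-hand sides dominate. Let $D:=\prod_i(2b_i+1)$ and $w_i := D/(2b_i+1)$, so that
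\[ b_iw_i<D/2<(b_i+1)w_i \qquad\text{for all } i. \]
Substitute $u_{ik}=z_{ik}^{kw_i}$ in \eqref{eq:system}. The ring $\K[z]$ is free over $\K[u]$ of rank $\prod_i m_i!\,w_i^{m_i}$, so the substitution multiplies the length by this number. It turns $\ell_{ij}$ into a form of degree $jw_i$. The left-hand sides of \eqref{eq:system} are now forms of degree greater than $D/2$, and the right-hand sides have degree less than $D/2$.

Homogenize these equations in $\P^m$. A solution at infinity would be a nonzero $z$ at which $\ell_{ij}=0$ whenever $b_i<j\leq s_i$. There is none, because Lemma \ref{powersums} would give $g_i=1$ for all $i$. By B\'ezout's theorem, the length of the finite scheme of solutions is the product of the degrees:
\[ c_{\bb}\prod_i m_i!\,w_i^{m_i} = \prod_i\prod_{j=b_i+1}^{s_i}jw_i = \prod_i\frac{s_i!}{b_i!}\,w_i^{m_i}. \]
Dividing gives $c_{\bb}=\prod_i\binom{s_i}{b_i}$.
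\end{proof}

\subsection{}
As in \cite[Theorem 1.7]{CSW25}, the Chow classes determine the cohomology ring. The constants left unspecified there are now explicit.

An independent multiset $\bb$ is a basis of exactly one combinatorial flat $\overline{\bb}$. For existence, take a maximal multiset of rank $|\bb|$ between $\bb$ and $\bn$. Uniqueness follows from Lemma \ref{span}. Accordingly, set $c_{\bb} := \prod_i\binom{\overline b_i}{b_i}$.

\begin{cor}\label{cohomology}
Let $\K=\C$. The ring $H^*(Y;\Q)$ has a basis of classes $y_{\bs}\in H^{2\rk(\bs)}(Y;\Q)$ indexed by the combinatorial flats. For any bases $\bb$ of $\bs$ and $\bb'$ of $\bs'$,
\[
c_{\bb}\,c_{\bb'}\,y_{\bs}\,y_{\bs'} =
\begin{cases}
c_{\bb+\bb'}\,y_{\overline{\bb+\bb'}}, & \text{if $\bb+\bb'$ is independent,}\\
0, & \text{otherwise.}
\end{cases}
\]
\end{cor}
\begin{proof}
The homology of a projective variety paved by affine spaces is spanned by the classes of the cell closures \cite[Examples 1.9.1 and 19.1.11]{F98}. The classes $[Y_{\bs}]$ are linearly independent by Theorem \ref{main}(iii), since distinct combinatorial flats share no basis. Let $\{y_{\bs}\}$ be the dual basis. By Theorems \ref{main}(iii) and \ref{binomial}, the restriction of $h^{\bb}$ to $Y$ is $c_{\bb}\,y_{\overline{\bb}}$ if $\bb$ is independent, and is zero otherwise. Now restrict the identity $h^{\bb}h^{\bb'}=h^{\bb+\bb'}$.
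\end{proof}

\section{Problems}\label{sec:problems}
The variety $Y_V$ is defined for every subspace $V$, and by \cite[Lemmas 4.5 and 4.6]{CSW25} the support of its Chow class depends only on $P$. The coefficients, however, can change when $V$ is not polymatroid general.

\begin{zb}\label{zb:special}
Let $\bn=(2)$. The lines spanned by $x$ and by $x^2$ realize the same polymatroid. The first is polymatroid general, and its Schubert variety is a conic, as Theorem \ref{binomial} predicts. The second is not, and its Schubert variety is a line.
\end{zb}

\begin{question}
Compute $[Y_V]$ for an arbitrary subspace $V\subset\K^{\bn}$.
\end{question}

\end{document}
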